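# A short proof of Bishop's Schatten class theorems for Fourier integral operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishop proved that Fourier integral operators with symbols in certain mixed modulation spaces belong to the Schatten class $S_p$, $1\le p\le2$, and that the exponents are sharp. We prove all of these results from Moyal's identity, Taylor's formula and the inequalities of Bessel, Hölder and Minkowski. The proof uses no Gabor frames, no interpolation, and no product or dilation theorems for modulation spaces. It also removes the assumption, made in two of Bishop's theorems, that the phase is quadratic.

## 1. The theorem

Write $e(t)=e^{2\pi it}$. Pairings are antilinear in the second argument. For a nonzero window $g\in\mathscr S(\mathbb R^n)$ put
$$g_{w,\omega}(t)=e(\omega\cdot t)\,g(t-w),\qquad Vu(z)=V_gu(z)=\langle u,g_z\rangle,\qquad z=(w,\omega).$$
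A *mixed norm* on $\mathbb R^{2n}$ is obtained by taking Lebesgue norms, with exponents in $[1,\infty]$, successively in the $2n$ coordinates in some order. The corresponding *mixed modulation space* consists of the $u\in\mathscr S'$ for which $Vu$ has finite norm. For example, $M^{\infty,1}$ is defined by $\int\sup_w|Vu(w,\omega)|\,d\omega<\infty$.

Let $n=2d+m$ with $m\ge0$, and write
$$w=(x,y,\theta),\quad \omega=(\xi,\eta,\tau),\qquad X=(x,\xi),\quad Y=(y,\eta),\quad \Theta=(\theta,\tau),$$
where $x,y\in\mathbb R^d$ and $\theta\in\mathbb R^m$. We use three mixed norms, each listed **from the innermost integration to the outermost**:
$$\begin{aligned}
N_1&:\quad L^2_X,\ \ L^p_Y,\ \ L^1_\theta,\ \ L^\infty_\tau;\\
N_2&:\quad L^\infty_\tau,\ \ L^2_X,\ \ L^p_Y,\ \ L^1_\theta;\\
N_3&:\quad L^\infty_\tau,\ \ L^2_\xi,\ \ L^p_{x,y,\eta},\ \ L^1_\theta.
\end{aligned}$$
When $m=0$, everything involving $\theta$ or $\tau$ is omitted.

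For $u\in\mathscr S'(\mathbb R^n)$, the operator $\operatorname{Op}(u)f(x)=\iint u(x,y,\theta)f(y)\,dy\,d\theta$ is understood as an oscillatory integral:
$$\langle \operatorname{Op}(u)f,h\rangle=\lim_{\varepsilon\to0}\langle u,h\otimes\bar f\otimes\rho_\varepsilon\rangle,\qquad f,h\in\mathscr S(\mathbb R^d).\tag{1}$$
Here $\rho\in\mathscr S(\mathbb R^m)$, $\rho(0)=1$ and $\rho_\varepsilon=\rho(\varepsilon\,\cdot)$. The Fourier integral operator with symbol $b$ and phase $\psi$ is $\operatorname{Op}(e(\psi)b)$. As usual, phases are real.

**Theorem.** *Let $1\le p\le2$.*

**(A)** *If $N_1(Vu)<\infty$, then the limit (1) exists, is independent of $\rho$, and*
$$\|\operatorname{Op}(u)\|_{S_p}\le C\,N_1(Vu).$$

**(B)** *Let $\psi\in C^2(\mathbb R^n)$ be real, with all second derivatives in $M^{\infty,1}$. Then $\operatorname{Op}(e(\psi)b)\in S_p$ under each of the following hypotheses:*

- **(B1)** *$N_1(Vb)<\infty$ and $b$ has compact support;*
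- **(B2)** *$N_2(Vb)<\infty$ and $\partial_{x_j}\partial_{y_k}\psi=0$ for all $j,k$;*
- **(B3)** *$N_3(Vb)<\infty$.*

**(C)** *In $N_1$ or $N_2$, order the coordinates within each block arbitrarily. Replace their exponents by arbitrary numbers in $[1,\infty]$, at least one of which is larger than the exponent it replaces. Call the resulting norm $N$. Then there is a symbol $b$ with $N(Vb)<\infty$ such that the operator $\operatorname{Op}(b)$, whose phase is $0$, is well defined by (1) and is not in $S_p$.*

Transposition preserves $S_p$, so the same statements hold with $X$ and $Y$ interchanged.

### Previous results

Boulkhemair [4] proved $L^2$ boundedness for symbols in $M^{\infty,1}$ and nondegenerate phases of the class in (B). Toft, Concetti and Garello [10] obtained Schatten estimates for such phases, including the case of symbols in $M^{p,1}$. An extension to Orlicz spaces is given in [9].

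The results for $N_1,N_2,N_3$ are due to Bishop [1], building on the kernel theorem of [2]. In the numbering of the arXiv version of [1], they correspond to our statements as follows.

| Here | $m=d$ | $m=0$ |
|---|---|---|
| (A) | Theorem 4 | Theorems 2 and 3 |
| (B1) | Theorem 9(b) | Theorem 9(a) |
| (B2), for quadratic $\psi$ | Theorem 11(b) | Theorem 11(a) |
| (B3), for quadratic $\psi$ | Theorem 12(b) | Theorem 12(a) |
| (C) | sharpness in 9(b), 11(b) | sharpness in 2, 9(a), 11(a) |

For $m=0$, compose with the unitary Fourier transform to obtain the operators $\int a(x,y)\hat f(y)e(\varphi(x,y))\,dy$. Bishop's first and second kinds of permutation, and the alternatives (i) and (ii) in Theorem 12, differ by the interchange of $X$ and $Y$.

I know of no proof of these theorems other than Bishop's. The discrete kernel estimate used there can now be deduced from the frame criterion of Hu, Khoi and Zhu [8]; compare [5, Proposition 4.6]. This leaves the other steps of that proof unchanged.

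### What is new

The main contribution is the proof, which makes the following replacements.

| Step | In [1, 2] | Here |
|---|---|---|
| (A) | Banach frame theory for mixed modulation spaces, a Wiener amalgam embedding, separate proofs for $p=1,2$, two interpolations | one direct estimate for all $p$ |
| (B1) | a dilation theorem, the algebra property of $M^{\infty,1}$, a product theorem for mixed modulation spaces | one pointwise inequality (Lemma 2) |
| (B2), (B3) | a separate computation for quadratic phases, an embedding derived from frame theory | the same inequality, and Minkowski's inequality |
| (C) | the sharpness theorem of [2], and a divergent integral | one explicit series |

None of the replaced results is quoted below. In addition, (B2) and (B3) appear to be new for nonquadratic phases, such as $(x-y)\cdot\theta+\sqrt{1+|\theta|^2}$.

Two ideas are borrowed. Lemma 1 is a continuous form of the frame inequality in [2], and its proof adapts the classical convexity argument for $\|T\|_{S_p}^p\le\sum\|Te_j\|^p$, where $(e_j)$ is an orthonormal basis (see [8]). Expanding the phase about the centre of the window and exponentiating the remainder goes back to Boulkhemair [4]; see also [3, 7, 10].

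## 2. Standard facts

As in [1], we use the formula
$$\|T\|_{S_p}^p=\sup\sum_j|\langle Tf_j,h_j\rangle|^p,$$
where the supremum is over pairs of finite orthonormal families in $L^2(\mathbb R^d)$. The space $S_p$ is complete.

From time-frequency analysis we need only that $V$ maps $\mathscr S$ continuously into $\mathscr S$, and Moyal's identity [6, §§3.2 and 11.2]: if $\|g\|_2=1$, then $V$ is an isometry of $L^2$ into $L^2$ and
$$\langle u,\varphi\rangle=\int Vu\,\overline{V\varphi}\qquad(u\in\mathscr S',\ \varphi\in\mathscr S).\tag{2}$$
For any other window $g'$, this gives
$$|V_{g'}u(z)|\le\int|Vu(z+z')|\,|Vg'(z')|\,dz'.$$
Mixed norms are translation invariant. So Minkowski's inequality shows that all windows give equivalent norms, and Hölder's inequality shows that $Vu$ is bounded if any mixed norm of it is finite.

We may therefore choose the window. Take $0\le\gamma\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\gamma(t-k)^2=1$. In every dimension, let $g=\gamma\otimes\dots\otimes\gamma$. Then $\|g\|_2=1$, and $g$ is supported in the cube $Q=[-1,1]^n$.

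## 3. Proof of (A)

Let $\|F\|_{2,p}$ denote the norm of $F(X,Y)$ taken first in $L^2_X$ and then in $L^p_Y$.

**Lemma 1.** *Let $K\in\mathscr S'(\mathbb R^{2d})$, and define $T$ by $\langle Tf,h\rangle=\langle K,h\otimes\bar f\rangle$. Then $\|T\|_{S_p}\le\|VK\|_{2,p}$.*

*Proof.* Assume the right side is finite. For finite orthonormal families $(f_j)$ and $(h_j)$ in $\mathscr S$, put
$$\alpha_j(Y)=|V\bar f_j(Y)|,\qquad \beta_j(Y)=\Big|\int VK(X,Y)\,\overline{Vh_j(X)}\,dX\Big|.$$
Since $V$ is an isometry, $\int\alpha_j^2=1$ and the $Vh_j$ are orthonormal. Bessel's inequality gives
$$\sum_j\alpha_j(Y)^2\le\|g_Y\|_2^2=1,\qquad \sum_j\beta_j(Y)^2\le\|VK(\cdot,Y)\|_2^2.$$
By (2) and Hölder's inequality,
$$|\langle Tf_j,h_j\rangle|^p\le\Big(\int\alpha_j\beta_j\Big)^p\le\Big(\int\alpha_j^2\Big)^{p-1}\int\alpha_j^{2-p}\beta_j^p=\int\alpha_j^{2-p}\beta_j^p.$$
Sum over $j$ and apply Hölder's inequality to the sum:
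$$\sum_j|\langle Tf_j,h_j\rangle|^p\le\int\Big(\sum_j\alpha_j^2\Big)^{1-p/2}\Big(\sum_j\beta_j^2\Big)^{p/2}dY\le\|VK\|_{2,p}^p.$$
Families with one element show that $T$ extends boundedly to $L^2$. By density and Gram–Schmidt, the estimate then holds for all finite orthonormal families in $L^2$. ∎

This is (A) for $m=0$. For $m>0$, put $P(\Theta)=\|Vu(\cdot,\cdot,\Theta)\|_{2,p}$. For any $\rho\in\mathscr S(\mathbb R^m)$, let $T_\rho$ be the operator whose kernel is given by $\langle K_\rho,\Phi\rangle=\langle u,\Phi\otimes\rho\rangle$. Applying (2) in the variable $\theta$ gives
$$VK_\rho(X,Y)=\int Vu(X,Y,\Theta)\,\overline{V\rho(\Theta)}\,d\Theta.$$
By Lemma 1 and Minkowski's inequality,
$$\|T_\rho\|_{S_p}\le\int P(\Theta)\,|V\rho(\Theta)|\,d\Theta.\tag{3}$$

Now let $\rho(0)=1$. Then $V\rho_\varepsilon\to V1$ pointwise. For $0<\varepsilon\le1$, the functions $\rho_\varepsilon\,g(\cdot-\theta)$ are supported in cubes of side $2$, and their derivatives of each order are bounded uniformly in $\varepsilon$ and $\theta$. Hence $|V\rho_\varepsilon(\Theta)|\le C(1+|\tau|)^{-m-1}$. Also,
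$$\int P(\Theta)(1+|\tau|)^{-m-1}\,d\Theta\le C\,N_1(Vu).$$
By dominated convergence, $V\rho_\varepsilon\to V1$ in $L^1(P\,d\Theta)$. Applying (3) to differences shows that $T_{\rho_\varepsilon}$ converges in $S_p$, to a limit independent of $\rho$ and of norm at most $C\,N_1(Vu)$. This proves (A). ∎

The same convergence identifies (1) with $\int Vu\,\overline{V(h\otimes\bar f\otimes1)}$. This is the duality pairing $\langle u,h\otimes\bar f\otimes1\rangle$ used in [1].

## 4. Proof of (B)

The next lemma says that multiplication by $e(\psi)$ shears $Vb$, up to an average of frequency translations. As usual, the product is defined by $\langle e(\psi)b,\varphi\rangle=\langle b,e(-\psi)\varphi\rangle$. For a distribution $b$ with bounded $Vb$, the last pairing means the integral in (2). The proof shows that this integral converges.

**Lemma 2.** *Let $\psi$ be as in (B), and let $\kappa:\mathbb R^n\to\mathbb R^n$ be measurable with $\kappa-\nabla\psi$ bounded. There is $H\in L^1(\mathbb R^n)$ such that, whenever $Vb$ is bounded, $u=e(\psi)b$ is a tempered distribution and*
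$$|Vu(w,\omega)|\le\int H(\sigma)\,|Vb(w,\omega-\kappa(w)-\sigma)|\,d\sigma.\tag{4}$$

*Proof.* Say that a family $(F_w)_{w\in\mathbb R^n}$ of functions on $Q$ is *controlled* by $H\in L^1$ if, for every $w$,
$$F_w(s)=\int a_w(\sigma)\,e(\sigma\cdot s)\,d\sigma\quad(s\in Q),\qquad |a_w|\le H.$$
If $H$ and $H'$ control $F$ and $F'$, then $H+H'$ controls $F+F'$, and $H*H'$ controls $FF'$. Moreover, $\int_0^1(1-t)F_w(ts)\,dt$ is controlled by $\int_0^1t^{-n}H(\cdot/t)\,dt$, whose $L^1$ norm is $\|H\|_1$.

Fix a real $\chi\in C_c^\infty$ equal to $1$ on $Q$. By Fourier inversion, a fixed polynomial $q(s)$ is controlled by $|\widehat{\chi q}|$. In the same way, $\partial_j\partial_k\psi(w+s)$ is controlled by $\sup_w|V_\chi(\partial_j\partial_k\psi)(w,\cdot)|$, which is integrable by the definition of $M^{\infty,1}$.

Put $R_w(s)=\psi(w+s)-\psi(w)-\kappa(w)\cdot s$. Taylor's formula reads
$$R_w(s)=(\nabla\psi(w)-\kappa(w))\cdot s+\sum_{j,k}s_js_k\int_0^1(1-t)\,\partial_j\partial_k\psi(w+ts)\,dt.$$
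So $R$ is controlled by some $H_0$. By the exponential series, $e(R)$ is controlled by
$$H=|\hat\chi|+\sum_{k\ge1}\frac{(2\pi)^k}{k!}H_0^{*k}\in L^1.$$
In the representation of $e(R_w)$, set $s=t-w$, take complex conjugates, and absorb factors of modulus one into $a_w$. Since $g_{w,\omega}$ is supported in $w+Q$, we obtain
$$e(-\psi)\,g_{w,\omega}=\int a_w(\sigma)\,g_{w,\,\omega-\kappa(w)-\sigma}\,d\sigma,\qquad|a_w|\le H.\tag{5}$$

If $b$ is a locally integrable function, pairing it with (5) gives (4) by Fubini's theorem. Apply this case to $-\psi$, $-\kappa$ and $\varphi\in\mathscr S$, and integrate:
$$\|V(e(-\psi)\varphi)\|_1\le C\|V\varphi\|_1.$$
Thus $e(\psi)b$ is a well-defined tempered distribution whenever $Vb$ is bounded. For such $b$ we again pair with (5), now using the integral in (2). Fubini's theorem applies because $\|Vg_z\|_1$ is finite and independent of $z$, and it gives (4). ∎

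By (4) and Minkowski's inequality, every mixed norm $N$ satisfies
$$N(Vu)\le\|H\|_1\,N(G),\qquad\text{where } G(w,\omega)=Vb(w,\omega-\kappa(w)).\tag{6}$$
By (A), it suffices in each case to prove that $N_1(Vu)<\infty$.

**Case (B1).** The function $Vb(w,\cdot)$ vanishes for $w$ outside the compact set $\operatorname{supp}b+Q$. Take $\kappa=0$ on this set and $\kappa=\nabla\psi$ elsewhere. Then $G=Vb$, so (6) gives $N_1(Vu)\le C\,N_1(Vb)$.

**Case (B2).** Take $\kappa=\nabla\psi$, and compute $N_2(G)$ in the order $\tau,\xi,x,\eta,y,\theta$. The first two norms remove the shifts of $\tau$ and $\xi$. The shift $\nabla_y\psi$ of $\eta$ does not depend on $x$, so the norm in $\eta$ removes it. Hence $N_2(G)=N_2(Vb)$. Moving a supremum inwards can only increase a mixed norm, so
$$N_1(Vu)\le N_2(Vu)\le C\,N_2(Vb).$$

**Case (B3).** Take $\kappa=\nabla\psi$. The norm $N_3$ can be computed in the order $\tau,\xi,\eta,x,y,\theta$, with all frequencies first. Hence $N_3(G)=N_3(Vb)$. It remains to show that $N_1(Vu)\le C\,N_3(Vu)$.

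For $v\in\mathscr S'(\mathbb R^d)$, Minkowski's inequality (as $p\le2$) and Plancherel's theorem give
$$\begin{aligned}
\|g\|_p\|Vv\|_2
&=\big\|\,\|v(s)g(s-x)\|_{L^p_x}\big\|_{L^2_s}\\
&\le\big\|\,\|v(s)g(s-x)\|_{L^2_s}\big\|_{L^p_x}
=\big\|\,\|Vv\|_{L^2_\xi}\big\|_{L^p_x}.
\end{aligned}$$
The computation is legitimate: if the last norm is finite, then $v\,g(\cdot-x)\in L^2$ for almost every $x$, so $v\in L^2_{\rm loc}$.

Apply this to the slices defined by $\langle v,h\rangle=\langle u,h\otimes g_Y\otimes g_\Theta\rangle$, for which $Vv=Vu(\cdot,Y,\Theta)$. Take the norms $L^p_Y$, $L^1_\theta$, $L^\infty_\tau$, and move the supremum inwards on the right. This gives $N_1(Vu)\le C\,N_3(Vu)$ and proves (B). ∎

## 5. Proof of (C)

In each dimension, the functions $g_z$ for which all coordinates of $z$ are even integers are orthonormal. Indeed, different positions give disjoint supports. For equal positions, use $\int\gamma(t)^2e(lt)\,dt=\int_0^1e(lt)\,dt$ for $l\in\mathbb Z$.

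Choose a coordinate whose exponent has been raised from $r$ to $q>r$. Let $\nu$ be twice the unit vector in this direction, regarded as a vector in its block $X$, $Y$ or $\Theta$. Let $\nu_0=(2,0,\dots,0)\in\mathbb R^{2d}$. For $k\ge1$ define $z_k=(X_k,Y_k,\Theta_k)$ as follows.

| Chosen coordinate lies in | $r$ | $z_k$ |
|---|---|---|
| $X$ | $2$ | $(k\nu,\,0,\,0)$ |
| $Y$ | $p$ | $(k\nu,\,k\nu,\,0)$ |
| $\theta$ | $1$ | $(j\nu_0,\,j\nu_0,\,k\nu)$, where $2^j\le k<2^{j+1}$ |

In all three cases put
$$b=\sum_{k\ge1}k^{-1/r}g_{z_k}.$$
The series converges in $\mathscr S'$ because the $z_k$ are distinct lattice points.

**The norm of $b$.** Let $U=[0,1)^{2n}$ and $F=\sum_kk^{-1/r}\mathbf 1_{z_k+U}$. The chosen coordinate of $z_k$ equals $2k$, and every coordinate of $z_k$ that is integrated later equals $0$. So, whatever the other exponents are,
$$N(F)=\|(k^{-1/r})_k\|_{\ell^q}<\infty.$$
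The numbers $\mu_l=\sup_{l+U}|Vg|$, $l\in\mathbb Z^{2n}$, are summable, and
$$|Vb|\le\sum_kk^{-1/r}|Vg(\cdot-z_k)|\le\sum_l\mu_l\,F(\cdot-l).$$
Hence $N(Vb)<\infty$.

**The operator.** Each $\Theta_k$ has frequency $0$. So the numbers $\langle g_{\Theta_k},\rho_\varepsilon\rangle$ are uniformly bounded and tend to $c=\int_{\mathbb R^m}g>0$ as $\varepsilon\to0$. (Put $c=1$ if $m=0$.) For $f,h\in\mathscr S$, dominated convergence in (1) gives
$$\langle\operatorname{Op}(b)f,h\rangle=c\sum_kk^{-1/r}\,\langle f,\overline{g_{Y_k}}\rangle\,\langle g_{X_k},h\rangle.$$
This series converges absolutely because $Vh$ decays rapidly and, in the third case, the block sums $\sum_{2^j\le k<2^{j+1}}1/k$ lie in $[\frac12,1]$. Orthonormality now settles the three cases.

- In the first, $\operatorname{Op}(b)g=c\sum_kk^{-1/2}g_{k\nu}$ is not in $L^2$.
- In the second, the singular values are $ck^{-1/p}$, and this sequence is not in $\ell^p$.
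- In the third, the operator maps $\overline{g_{j\nu_0}}$ to $c_jg_{j\nu_0}$ with $c/2\le c_j\le c$ for every $j\ge0$, so it is not compact.

In each case $\operatorname{Op}(b)\notin S_p$. ∎

## References

1. S. Bishop, *Schatten class Fourier integral operators*, Appl. Comput. Harmon. Anal. 31 (2011); arXiv:1005.1832.
2. S. Bishop, *Mixed modulation spaces and their application to pseudodifferential operators*, J. Math. Anal. Appl. 363 (2010); arXiv:0908.3420.
3. Á. Bényi, K. Gröchenig, K. Okoudjou and L. Rogers, *Unimodular Fourier multipliers for modulation spaces*, J. Funct. Anal. 246 (2007); arXiv:math/0609097.
4. A. Boulkhemair, *Remarks on a Wiener type pseudodifferential algebra and Fourier integral operators*, Math. Res. Lett. 4 (1997), 53–67.
5. D. Bytchenkoff, M. Speckbacher and P. Balazs, *Kernel theorems for operators on co-orbit spaces associated with localised frames*, arXiv:2402.18367.
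6. K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.
7. W. Guo and G. Zhao, *Sharp estimates of the Schrödinger type propagators on modulation spaces*, arXiv:2507.05039.
8. B. Hu, L. H. Khoi and K. Zhu, *Frames and operators in Schatten classes*, arXiv:1302.2490.
9. S. Öztop, J. Toft and R. Üster, *Fourier integral operators on Orlicz modulation spaces*, arXiv:2602.04686.
10. J. Toft, F. Concetti and G. Garello, *Schatten–von Neumann properties for Fourier integral operators with non-smooth symbols II*, Osaka J. Math. 47 (2010), 739–786.
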